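\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\medskip\par}

\begin{document}
\title{\Large Rationally integrable geodesic flows on the torus and on the Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
1. Suppose that the geodesic flow of a non-flat torus has an integral rational in momenta. If this integral is non-degenerate, or has degree at most $9$, or if the conformal class lies outside an explicit countable set, then all rational integrals are rational functions of one polynomial integral.

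2. The classification of metrics with a linear or quadratic integral on the torus and on the Klein bottle remains valid for quotients of two quadratic forms. Outside countably many conformal classes it remains valid for rational integrals of every degree.
\end{abstract}

\sect{\S1. Introduction}

Let $M$ be a closed connected surface with a smooth Riemannian metric $g$. Put $H=|p|^2$ and $SM=\{H=1\}$, and let $X$ generate the unit speed geodesic flow.

\begin{definition}
A {\bf rational integral of degree $d\ge1$} is a flow-invariant function $F=P/Q:SM\to\R P^1$ such that:
\begin{itemize}
\item $P,Q$ are real homogeneous polynomials of degree $d$ in momenta with smooth coefficients (the pair may be defined only up to a common sign);
\item $P,Q$ are coprime over a dense subset of $M$ and have no common zero on $SM$.
\end{itemize}
\end{definition}

The second condition says that the fraction is reduced and has no indeterminacy. For real-analytic data on the torus or the Klein bottle it is no restriction (Lemma 10). A quadratic integral $I$ independent of $H$ gives the rational integral $I/H$ of degree $2$.

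\begin{definition}
$F$ is {\bf non-degenerate} if at every point of $SM$ some derivative of $F$ of order $1$, $2$ or $3$ is non-zero.
\end{definition}

In particular, Morse--Bott integrals are non-degenerate.

\begin{definition}
The conformal class of $\C/\Lambda$ is {\bf exceptional} if $\Lambda$ contains three pairwise non-parallel vectors whose mutual angles are rational multiples of $\pi$.
\end{definition}

Three lattice directions determine $\Lambda\otimes\mathbb Q$ up to scale, so there are only countably many exceptional classes.

Quadratic integrals on the torus were classified in \cite{Kol,BN}. Matveev \cite{M1} gave another description and treated the Klein bottle, and he later extended the classification to indefinite metrics \cite{M2}. For polynomial integrals of higher degree see \cite{KD,BM1,BM2}. Rational integrals go back to Darboux. Locally they do not reduce to polynomial ones: Kozlov \cite{Koz} proved that irreducible examples exist in all degrees, and explicit examples and criteria are given in \cite{AS,Kr1,Kr2}. The global results known to us concern fractions of small degree \cite{A1,A2}, or natural systems with trigonometric polynomial potentials \cite{C}. We claim no novelty for $d=1$.

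Our purpose is to show that on the torus and the Klein bottle rational integrals do reduce to polynomial ones, under any one of three mild assumptions.

\begin{theorem}
Let a non-flat metric $g$ on $T^2$ have a rational integral $F$ of degree $d$. Assume at least one of the following:
\begin{itemize}
\item[(a)] $F$ is non-degenerate;
\item[(b)] $d\le9$;
\item[(c)] the conformal class of $g$ is not exceptional.
\end{itemize}
Then there is a homogeneous polynomial integral $I$ such that every rational integral of $g$ is, on $SM$, a rational function of $I$ with constant coefficients. The degree $n$ of $I$ divides $d$ and is one of $1,2,3,4,6$. In case (c), $n\le2$.
\end{theorem}

The point of the theorem is the passage from rational to polynomial integrals. The list of degrees is a by-product, and we do not discuss which of them occur.

\begin{theorem}
A non-flat metric on $T^2$ has a rational integral of degree at most $2$ if and only if its lift to the plane can be written as $(a(x)+b(y))(dx^2+dy^2)$. In a non-exceptional conformal class the same is true for rational integrals of arbitrary degree.
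\end{theorem}

The Klein bottle is treated in \S6. We do not know whether the assumptions of Theorem 1 can be dropped. The case left open is a degenerate integral of degree at least $10$ in an exceptional conformal class.

The proof fills the transport twistor space of Bohr and Paternain \cite{BP} with complex tori and studies their periods. These tori are complex solutions of the eikonal equation; compare \cite{MT}. The cofactor in Lemma 2 is taken from \cite{Kr1}. Critical values of a polynomial integral on the fibres were used as Riemann invariants by Bialy and Mironov \cite{BM1,BM2}, and slit domains appear in a related local setting in \cite{GT}. Lemma 9 uses the classical relation between holomorphic curves and the Monge--Amp\`ere equation \cite{J}.

\sect{\S2. Complex invariant tori}

In \S\S2--5, $M=\C/\Lambda$, $g=\lambda^2|dz|^2$, $u=\log\lambda$, and $F$ is a rational integral of degree $d$. After a real M\"obius change of $F$, any value under discussion may be assumed finite. Write unit vectors as $\dot z=\zeta/\lambda$ with $\zeta=\exp i\theta$. Over $x\in M$ the integral is an even rational function $F_x(\zeta)$, real on the unit circle.

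Let $D$ be the open unit disc and put
$$\Xi=\partial_{\bar z}+\zeta^2\partial_z+(u_{\bar z}-\zeta^2u_z)\zeta\partial_\zeta .$$
On functions holomorphic in $\zeta$, it acts along $|\zeta|=1$ as $\lambda\zeta X$. The commuting fields $\Xi,\partial_{\bar\zeta}$ span the $(0,1)$-bundle of a complex structure on $\mathcal T=M\times D$.

A {\it section} is a smooth map $s:M\to D$ whose graph is a complex curve, that is, $s_{\bar z}+s^2s_z=(u_{\bar z}-s^2u_z)s$. An example is $s=0$. For nowhere vanishing $s$ the equation says that
$$\omega_s=\tfrac12\lambda\,(s^{-1}dz+s\,d\bar z)$$
is closed. Call a continuous map $s:M\to\bar D\setminus\{0\}$ {\it admissible} if $\omega_s$ is weakly closed. For such $s$ put
$$\Pi(s)=[\omega_s],\qquad Y(s)=\im\Pi(s)\in V=H^1(M,\R),\qquad N(s)=\{|s|<1\}\subset M.$$
The values of $\Pi$ and $Y$ on $e\in\C=H_1(M,\R)$ are denoted by $\Pi_e$ and $Y_e$.

\begin{lemma}
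Let $s,s'$ be admissible. Suppose that $Y(s)=Y(s')$, or that $\Pi_e(s)=\Pi_e(s')$ for some $e\ne0$. Then at each point either $s=s'$ or $|s|=|s'|=1$. In particular $N(s)=N(s')$ and $Y(s)=Y(s')$. Moreover, $Y(s)=0$ if and only if $N(s)$ is empty. If $Y(s)\neq 0$, then $\re\Pi(s)$ and $Y(s)$ are linearly independent.
\end{lemma}

\pf The form $\delta=\omega_s-\omega_{s'}$ equals $\frac12\lambda(1/s-1/s')(dz-ss'd\bar z)$. Hence
\begin{equation}\label{pos}
\int_M\re\delta\wedge\im\delta=\frac14\int_M|1/s-1/s'|^2(1-|ss'|^2)\,dA .
\end{equation}
Under either assumption $[\re\delta]$ and $[\im\delta]$ are linearly dependent, so the left side vanishes. The last claims follow from $\re\omega_s\wedge\im\omega_s=\frac14(|s|^{-2}-|s|^2)dA$. \fin

Let $\Omega$ be the set of sections, with the uniform topology, and put $\ev_x(s)=s(x)$.

\begin{lemma}
The compact irreducible curves in $\mathcal T$ are the graphs of sections, and they are pairwise disjoint. Every $F_x$ has degree $2d$, and $F$ is constant on each section. The set $\Omega$ is a Riemann surface. Each $\ev_x$ maps it biholomorphically onto an open subset of $D$ that contains all $\zeta\in D$ with $F_x(\zeta)$ non-real.
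\end{lemma}

\pf The group $H_2(\mathcal T)$ is generated by $M\times\{0\}$, whose self-intersection is zero. So compact curves have zero intersection numbers, and distinct irreducible ones are disjoint.

Let $C$ be a compact irreducible curve. It meets the discs $\{x\}\times D$ positively, so its projection to $M$ has positive degree, and its normalization is not a sphere. The tangent bundle of $\mathcal T$ is topologically trivial. By adjunction $C$ has arithmetic genus one, so it is a smooth torus. The form $dz-\zeta^2d\bar z$ has type $(1,0)$. Hence $C\to M$ is quasiregular and therefore a branched covering. By the Riemann--Hurwitz formula it is unbranched, so $C$ is transverse to the discs. If $C\ne M\times\{0\}$, it defines a nowhere vanishing section over a finite cover of $M$. The deck translates of this section have equal periods and coincide by Lemma 1. Thus $C$ is a graph over $M$.

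Over a dense set, $Q\,XP=P\,XQ$ and coprimality give $XP=KP$ and $XQ=KQ$ with $K$ linear in momenta. The map $K\mapsto(KP,KQ)$ is injective over every point. So $K$ extends smoothly and these equations hold everywhere. The polynomials $p=\zeta^dP$, $q=\zeta^dQ$ then satisfy $\Xi p=K_1p$, $\Xi q=K_1q$ with $K_1$ polynomial in $\zeta$. They are therefore holomorphic sections of a line bundle with zero Chern class. On the graph of a section, each combination of $p,q$ vanishes either nowhere or identically. By coprimality $p$ and $q$ do not both vanish identically there. So they have no common zero on the graph, and $F$ is constant on it.

For non-real $c$ the function $p-cq$ has no zero on $SM$. Its zero set in $\mathcal T$ is compact, and so is a union of graphs of sections. Thus $p,q$ have no common zero in $\mathcal T$. By the symmetry $\zeta\mapsto1/\bar\zeta$ they have none at all, and $\deg F_x=2d$.

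Let $s$ be a section with $F(s)=c$. The divisor $\{F=c\}$ has zero intersection number with the graph of $s$, so no other component meets this graph. Nearby levels of $F$ therefore have compact components filling a neighbourhood of the graph. Hence each $\ev_x$ is an open embedding. The maps $\ev_y\circ\ev_x^{-1}$ are continuous and carry $F_x$ to $F_y$, so they are holomorphic. \fin

The map $s\mapsto-s$ is an involution of $\Omega$ preserving $F$. Choose an odd coordinate $\xi$ at the zero section, so that $s=\xi s_1+O(\xi^3)$. The form $\lambda\,dz/s_1$ is closed, so $s_1/\lambda$ is constant. We normalize $\xi$ so that
\begin{equation}\label{inf}
s=\lambda\xi+O(\xi^3),\qquad \Pi_e=\frac{e}{2\xi}+O(\xi).
\end{equation}
By Lemma 1 each $\Pi_e$, $e\ne0$, is a univalent meromorphic function on $\Omega$.

Let $\bar\Omega$ be the closure of $\Omega$ in $C(M,\bar D)$, and put $\partial\Omega=\bar\Omega\setminus\Omega$.

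\begin{lemma}
The set $\bar\Omega$ is compact, and the graphs of its elements cover $M\times\bar D$. Every $s\in\partial\Omega$ is admissible, its graph meets the graph of no section, $N(s)\ne M$, and $F(s)$ is real. A connected subset of $\bar\Omega$ on which $F$ is constant is a single point.
\end{lemma}

\pf A section is a continuous choice of a root of $F_x=c$. The set of $2d$ roots depends uniformly continuously on $(x,c)$, so $\Omega$ is equicontinuous. This gives compactness, and the covering statement follows from Lemma 2. If $s\in\bar\Omega$ and $s(x)\in\ev_x(\Omega)$, then $s\in\Omega$, because $\ev_x$ is an open embedding. In particular elements of $\partial\Omega$ vanish nowhere, and so are admissible.

If $N(s)=M$, the graph of $s$ is a closed topological surface inside the complex curve $\{F=F(s)\}$. By invariance of domain it is a union of irreducible components, so $s\in\Omega$. Thus for $s\in\partial\Omega$ the graph meets $SM$, and $F(s)$ is real. The last claim holds because $F_x=c$ has finitely many roots. \fin

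\sect{\S3. The slit surface}

Call $s\in\partial\Omega$ {\it regular} if $Y(s)\ne0$ and $F(s)$ is a regular value of $F|_{SM}$.

\begin{lemma}
If $s$ is regular, then $N(s)$ is a finite union of annuli in a primitive class $e\in\Lambda$, and $Y_e(s)=0$. On any disc in $N(s)$ a primitive of $\im\omega_s$ has oscillation at most $C|Y(s)|/|e|$, where $C$ depends only on $\Lambda$.
\end{lemma}

\pf Let $c=F(s)$ and $x_0\in\partial N(s)$. The roots $s(x)$ and $1/\overline{s(x)}$ merge at $x_0$. So $s(x_0)$ is a root of $F_{x_0}=c$ of multiplicity $m\ge2$.

We claim that $m=2$. The non-real critical values of $F_x$ are the non-real critical values of $F:\Omega\to\hat\C$ and their conjugates. They form a finite set independent of $x$. Let $(x(\tau),\theta(\tau))$ be the trajectory through $(x_0,s(x_0))$. At this point $XF=F_\theta=0$ and $dF\ne0$. Since $X,\partial_\theta,[X,\partial_\theta]$ is a frame, $XF_\theta\ne0$. Put $\tau=\pm\varepsilon^{m-1}$. As $\varepsilon\to0$,
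$$\varepsilon^{-m}\bigl(F(x(\tau),\theta(\tau)+\varepsilon T)-c\bigr)\longrightarrow bT^m\pm aT,\qquad a,b\in\R\setminus\{0\},$$
locally uniformly in $T\in\C$. For $m\ge3$ and a suitable sign the limit has a non-real critical value. By Hurwitz's theorem, $F_{x(\tau)}$ would have non-real critical values tending to $c$. This is impossible.

So locally $F-c=r_0(x)\pm t^2$, where $t$ is a fibre coordinate, real for real $\theta$. Here $dr_0\ne0$, and $dr_0$ annihilates the direction $s(x_0)$ because $XF=0$. Locally $N(s)=\{\pm r_0>0\}$. Hence $\partial N(s)$ consists of finitely many disjoint smooth closed curves tangent to $s$. Along them $\re\omega_s$ is arclength and $\im\omega_s=0$. They are therefore non-contractible. Oriented by $s$, they all represent the same primitive class $e$, and $Y_e(s)=0$.

On $N(s)$ the form $\im\omega_s$ is a positive multiple of $\re\omega_s$ rotated by a right angle, and elsewhere it vanishes. So its primitive increases across all the annuli in the same direction. The total increase is $|Y_{e'}(s)|$, where $e,e'$ is a basis of $\Lambda$. This equals $C|Y(s)|/|e|$. \fin

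Put $\hat V=V\cup\{\infty\}$, $Y(0)=\infty$, $\Sigma=Y(\partial\Omega)$, and $\ell_e=\{Z\in V:Z(e)=0\}$.

\begin{lemma}
The values of $Y$ on regular elements are dense in $\Sigma\setminus\{0\}$. Outside any neighbourhood of $0$, the set $\Sigma$ lies on finitely many lines $\ell_e$ with $e\in\Lambda$. The map $Y:\Omega\to\hat V\setminus\Sigma$ is a homeomorphism, and $0\in\Sigma$.
\end{lemma}

\pf Take $s\in\partial\Omega$ and $x\in N(s)$. Put $\zeta_0=s(x)$ and $E=D\setminus\ev_x(\Omega)$. Near $\zeta_0$, the set $E$ lies on finitely many analytic radii on which $F_x$ is real.

If $E$ has zero length in an open set, then it misses that set. Indeed, by Painlev\'e's theorem all the bounded functions $\ev_y\circ\ev_x^{-1}$ extend holomorphically there, with modulus less than $1$. An element of $\bar\Omega$ through such a point is then a section, by Lemma 3.

So in a small disc around $\zeta_0$ each open radius either misses $E$ or meets it in positive length arbitrarily near $\zeta_0$, and the second kind occurs. Radii of the second kind cut the disc into sectors, and $s$ is a limit of sections through one of these sectors. The cluster set of $\ev_x^{-1}$ at $\zeta_0$ along this sector is connected, so it is $\{s\}$ by Lemma 3. By Sard's theorem, a side of the sector contains points $\zeta_j\in E$ tending to $\zeta_0$ for which $F_x(\zeta_j)$ is a regular value. The limits of $\ev_x^{-1}$ at $\zeta_j$ along the sector are regular, and they converge to $s$. This proves the first claim.

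Let $s_j$ be regular with $|Y(s_j)|\ge\delta>0$. A subsequence converges to some $s$ with $N(s)\ne\emptyset$. On a fixed disc in $N(s)$ the oscillations in Lemma 4 stay bounded below, so the classes $e_j$ are bounded. This proves the second claim. It follows that $\hat V\setminus\Sigma$ is connected, since irrational rays lead to $\infty$ within it.

By Lemma 1 and (\ref{inf}), $Y$ is a continuous injection of $\Omega$ into $\hat V\setminus\Sigma$. Its image is open by invariance of domain and closed by compactness of $\bar\Omega$. So it is onto. As $Y\neq0$ on $\Omega$, we get $0\in\Sigma$. \fin

From now on we identify $\Omega$ with $\hat V\setminus\Sigma$, and we put $B=\hat V\setminus\{0\}$. By Lemma 1, a point $Z\in B$ determines the set $N(Z)=N(s)$ for any $s\in\bar\Omega$ with $Y(s)=Z$. It also determines $\ev_x(Z)=s(x)$ for $x\in N(Z)$, and hence the value $f(Z)=F(s)$. Put $B_x=\{Z\in B:x\in N(Z)\}$. Call $e\in\Lambda\setminus\{0\}$, and the line $\ell_e$, {\it resonant} if $\Sigma\cap\ell_e\ne\{0\}$.

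\begin{lemma}
\begin{enumerate}
\item The complex structure of $\Omega$ extends to $B$, and $f$ is meromorphic on $B$. Along $\ell_e\setminus\{0\}$, for $e$ resonant, $\Pi_e$ is a local coordinate that is real on $\ell_e$.
\item Each $\ev_x:B_x\to D$ is biholomorphic. The sets $\hat V\setminus B_x$ and $\Sigma$ are star-shaped about $0$.
\item The function $f$ is real on the resonant lines. There are finitely many such lines, and the angles between resonant vectors are rational multiples of $\pi$.
\item If there is no resonant line, then $g$ is flat.
\end{enumerate}
\end{lemma}

\pf Let $U$ be a small disc centred at a point of $\Sigma\cap\ell_e\setminus\{0\}$. The line $\ell_e$ cuts it into halves $U^\pm\subset\Omega$. At a point $Z$ of the diameter, the cluster set of $Y^{-1}|_{U^\pm}$ is connected and $F=f(Z)$ on it. So it is one element $s^\pm_Z$, and $Y^{-1}$ extends continuously to each closed half-disc. Every $s\in\bar\Omega$ with $Y(s)=Z$ is $s_Z^+$ or $s_Z^-$.

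If $Z$ is the value of a regular element, then $s_Z^+=s_Z^-$ on an annulus of class $e$. Hence $\Pi_e(s_Z^+)=\Pi_e(s_Z^-)$. By density this holds on the whole diameter. So $\Pi_e$ is continuous on $U$, and it is injective by Lemma 1. Take it as a chart. The sets $B_x$ are open, and by Morera's theorem $\ev_x$ is holomorphic on $B_x$. Thus $f=F_x\circ\ev_x$ is meromorphic.

The map $\ev_x$ is onto $D$ by Lemma 3. It is injective, being open and injective on a dense open set. So $B_x$ is a disc, and $\hat V\setminus B_x$ is a connected subset of $\Sigma$ containing $0$. By Lemma 5 it is star-shaped. The union of these sets is $\Sigma$.

If $e$ is resonant, then $f$ is real on a segment of the connected analytic arc $(\ell_e\cup\{\infty\})\setminus\{0\}$, and hence on the whole arc. By (\ref{inf}), this arc is tangent at $\infty$ to the line $\xi\in\R e$. Near $\infty$ the set where $f$ is real consists of finitely many arcs meeting at equal angles. This gives (3).

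If $\Sigma=\{0\}$, then $\ev_y\circ\ev_x^{-1}$ is an automorphism of $D$ fixing $0$, with derivative $\lambda(y)/\lambda(x)$ there. So $\lambda$ is constant. \fin

Thus $\Sigma$ is a finite union of segments from $0$, and it is symmetric under $Z\mapsto-Z$. We call their outer ends {\it tips}.

\sect{\S4. Periods near a slit}

Let $k$ be resonant and $Z\in\Sigma\cap\ell_k\setminus\{0\}$. Let $w$ be a holomorphic coordinate centred at $Z$, real on $\ell_k$ and positive in the outward direction. Fix $e\in\Lambda$ not parallel to $k$, and regard $\Pi_e$ as a function of $w$ off $\Sigma$. A {\it ray} will mean a ray $\arg w=\psi$ that does not lie in $\Sigma$.

\begin{lemma}
\begin{enumerate}
\item The function $\tau(w)=\Pi_e(w)+\overline{\Pi_e(\bar w)}$ extends holomorphically near $0$.
\item Along each ray, $c\le|\Pi_e'(w)|\le C|w|^{-1/2}$ near $0$, with $c>0$.
\item One of the following holds.

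{\rm(R)} $Z$ is not a tip, and all derivatives of $\Pi_e$ are bounded near $0$.

{\rm(S)} Along each ray, $\Pi_e'(w)-aw^{-1/2}$ is unbounded for every constant $a$. If moreover $f'(Z)=0$, then $F$ is degenerate.
\item If $Z$ is a tip, the tangent to the image of the ray $\arg w=\psi$ under $\Pi_e$ tends to the vertical if and only if $\psi=0$.
\end{enumerate}
\end{lemma}

\pf The function $\im\tau=Y_e(w)-Y_e(\bar w)$ tends to zero on the real axis, which gives (1). For the lower bound in (2), divide (\ref{pos}) by $|w-w'|^2$ and let $w'\to w$. The left side becomes a constant multiple of $\im(\Pi_e'\overline{\Pi_k'})$. The right side is bounded below, because $\ev_x$ is a chart at $Z$ for $x\in N(Z)$.

{\it The end of the slit over $x$.} Work in $|w|\le\delta$, and write $s^\pm(x,w)$ for the continuous families on the two closed half-discs. By Lemma 6, $\hat V\setminus B_x$ meets this disc in a segment $[-\delta,r(x)]$. Put $r(x)=-\delta$ if the intersection is empty.

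For real $w>r(x)$ we have $|s^\pm(x,w)|<1$. For $w<r(x)$ we have $s^+(x,w)\ne s^-(x,w)$. Indeed, both maps extend there by Schwarz reflection, and otherwise $\ev_x$ would not be injective. Both conditions are open in $x$, so $r$ is continuous. Since $Z\in\Sigma$ and $N(Z)\ne\emptyset$, the function $r$ takes the value $0$ and also negative values. At a tip, $r\le0$.

For $x$ near $\{r=0\}$ put $t=\sqrt{w-r(x)}$ with $\re t>0$. As a function of $t$, the map $\ev_x$ sends the imaginary axis into the unit circle. By reflection it extends to a map $\rho(x,t)$, holomorphic near $t=0$, with $\partial_t\rho\neq0$. So $w=r(x)+t^2$ becomes a continuous function $W(x,\zeta)$, holomorphic in $\zeta$, with $f(W)=F$.

Fix $x_0$ with $r(x_0)=0$. On a small circle around $\rho(x_0,0)$ we have $f'(W)\ne0$, so $W$ is smooth there for $x$ near $x_0$. By Cauchy's formula it is smooth inside the circle as well. Now $r(x)$ is the value of $W(x,\cdot)$ at a non-degenerate critical point. Hence $r$ and $\rho$ are smooth near $\{r=0\}$. Let $v(x)$ be the unit vector with direction $\rho(x,0)$. From $XW=0$ we get $dr(v)=0$. So locally $r$ is a smooth function of one coordinate $\eta$.

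{\it An integral formula.} Choose a smooth closed form $\alpha$ uniformly close to $\re\omega_{s^+_Z}$. Then $\alpha$ is close to $g(v,\cdot)$ on $\{r=0\}$, and $[\alpha](k)\ne0$ by Lemma 1. Therefore $\Pi_e$ is a real linear combination of $\Pi_k$ and $\int_M\omega\wedge\alpha$, and the coefficient of the integral is non-zero.

Points away from $\{r=0\}$ contribute to this integral a function that extends holomorphically from each half-disc, directly or by reflection. Near $\{r=0\}$, split the integrand into its even and odd parts in $t$. The integrand is real for imaginary $t$. Its $\theta$-derivative at $t=0$ is close to $-dA$. Also $\partial\theta/\partial t\in i\R_+$ at $t=0$. With a cut-off function we obtain, for $\pm\im w>0$,
$$\Pi_e(w)=h^\pm(w)+i\int_M\mu(x,w)\sqrt{w-r(x)}\,dA .$$
Here $h^\pm$ are holomorphic at $0$, and $\mu$ is smooth, holomorphic in $w$, and supported near $\{r=0\}$. The function $\mu_0=\mu(\cdot,0)$ is real, does not change sign, and is non-zero on $\{r=0\}$.

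Along a ray, $|w-r|$ is comparable to $|w|+|r|$. Hence
\begin{equation}\label{der}
\Pi_e'(w)=\frac i2\int_M\mu_0\,(w-r)^{-1/2}dA+O(1).
\end{equation}
This gives the upper bound in (2).

If $0$ is a regular value of $r$, use $r$ as a coordinate and integrate by parts. This gives (R).

Suppose that $0$ is a critical value, as it is at a tip. We claim that
\begin{equation}\label{div}
\int_{r\ne0}|\mu_0|\,|r|^{-1/2}dA=\infty .
\end{equation}
Some critical point with $r=0$ lies in the closure of $\{r\ne0\}$. Otherwise the interior of $\{r=0\}$ would be non-empty and closed, and so would be all of $M$. Let this point have $\eta=0$. There are two cases. If $0$ is an end of an interval on which $r\ne0$, then $|r|\le C\eta^2$ gives (\ref{div}). Otherwise infinitely many components $(a,b)$ of $\{r\ne0\}$ accumulate at $0$. On each of them $|r|\le C(\eta-a)(b-\eta)$, so $\int_a^b|r|^{-1/2}d\eta\ge\pi/\sqrt C$. Again (\ref{div}) follows.

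In (\ref{der}), the set $\{r=0\}$ contributes a multiple of $w^{-1/2}$. The rest is $o(|w|^{-1/2})$ by dominated convergence. It tends to infinity by (\ref{div}), since the values of the integrand lie in one quadrant. This proves the first part of (S). At a critical point $x$ with $r(x)=0$, both $W$ and $dW$ vanish at $v(x)\in SM$. If $f'(Z)=0$, then $F=f(W)$ has zero derivatives of orders $1,2,3$ there.

At a tip $r\le0$, so $(w-r)^{-1/2}$ has argument between $0$ and $-\psi/2$. The integral in (\ref{der}) tends to infinity. So, up to $o(1)$, the tangent makes with the vertical an angle between $\psi/2$ and $\psi$. As $|\psi|<\pi$, this gives (4). \fin

\sect{\S5. Proofs of Theorems 1 and 2}

Let $e$ be resonant. Near $\infty$ define the reflection $\sigma=\sigma_e$ by $\Pi_e\circ\sigma=\overline{\Pi_e}$. Since $f$ is real on $\ell_e$, we have $f\circ\sigma=\bar f$. We try to continue $\sigma$ to all of $B$.

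\begin{lemma}
One of the following holds.

{\rm(A)} $\sigma$ extends to an antiholomorphic involution of $B$ that preserves $\Sigma$ and satisfies $\Pi_e\circ\sigma=\overline{\Pi_e}$ on $\Omega$.

{\rm(B)} $\sigma$ extends continuously to the closed half-plane $\{\pm Y_e\ge t_0\}$, $t_0>0$, antiholomorphically in its interior. It maps a point $Z\in\Sigma$ of the boundary line to a point $Z'$ with $f(Z')=f(Z)$. The multiplicities $m,m'$ of $f$ at $Z,Z'$ satisfy $m<m'<2m$. At $Z$ we have {\rm(S)} and $\tau'(0)=0$. If $Z'\notin\Sigma$, then $Z$ is a tip.
\end{lemma}

\pf Put $B_t^\pm=\{Z\in V:\pm Z(e)>t\}$. Consider those $t>0$ for which $\sigma$ extends to an antiholomorphic bijection $B_t^+\to B_t^-$ that matches the parts of $\Sigma$ and satisfies $\Pi_e\circ\sigma=\overline{\Pi_e}$ off $\Sigma$. All large $t$ qualify, since $\Pi_e$ then maps $B_t^\pm$ onto half-planes. Let $t_0$ be their infimum. If $t_0=0$, then $\sigma$ extends across $\ell_e$ as conjugation in the chart $\Pi_e$, and (A) holds.

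Let $t_0>0$. At a point $Z$ of the line $Y_e=t_0$, the cluster set of $\sigma$ is connected and lies in a discrete fibre of $f$. It does not contain $\infty$, because $\Pi_e$ is bounded near $Z$. So it is one point $Z'$. The same applies to $\sigma^{-1}$, and $\sigma$ becomes a homeomorphism of the closed half-planes.

Suppose that $\sigma$ extends, with its properties, to a neighbourhood of each $Z$. The extensions agree, being given off $\Sigma$ by one formula, and $\sigma$ is already defined near $\infty$. By compactness $t_0$ could be decreased. So the extension fails at some $Z$. It cannot fail when $Z,Z'\notin\Sigma$, since $\Pi_e$ is then a chart at both points. Exchanging the half-planes if necessary, we assume $Z\in\Sigma$.

The outward part of the line through $Z$ lies in the open half-plane. Hence $Z$ is a tip if $Z'\notin\Sigma$. If $Z'\in\Sigma$, then either both points are tips or neither is.

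Choose $w$ as in \S4 with $f-f(Z)=\pm w^m$. Choose an antiholomorphic coordinate $w'$ at $Z'$ with $\bar f-f(Z)=\pm w'^{m'}$, positive on the image of the positive $w$-axis. Near that axis $\sigma$ has the form $w'=w^\beta$, where $\beta=m/m'$. Write $\tilde\Pi(w')$ for $\overline{\Pi_e}$ near $Z'$. On small sectors on both sides of the positive axis,
\begin{equation}\label{match}
\Pi_e(w)=\tilde\Pi(w^\beta),\qquad \Pi_e'(w)=\beta w^{\beta-1}\tilde\Pi'(w^\beta).
\end{equation}

If $Z'\in\Sigma$, the positive $w'$-axis is the outward direction at $Z'$. When the points are not tips, this holds because $\sigma$ matches the slits. For tips it follows from Lemma 7(4). So Lemma 7 applies to $\tilde\Pi$. If $\beta=1$, then $w'=w$ is the required extension, contrary to the choice of $Z$. So, after exchanging $Z$ and $Z'$ if necessary, $\beta<1$.

If $Z'\notin\Sigma$, then $\tilde\Pi$ is holomorphic with non-zero derivative at $0$. As (S) holds at the tip $Z$, the derivative $\Pi_e'$ is unbounded, and again $\beta<1$.

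In both cases $|\tilde\Pi'|\ge c$. By (\ref{match}) and Lemma 7, (S) holds at $Z$ and $\beta\ge1/2$. Suppose $\beta=1/2$. Then $\tilde\Pi'$ is bounded along a ray, so $Z'\notin\Sigma$ or (R) holds at $Z'$. Hence $\tilde\Pi'(w')=a+O(|w'|)$ and $\Pi_e'=\frac a2w^{-1/2}+O(1)$, which contradicts (S). Thus $1/2<\beta<1$.

Finally, (\ref{match}) gives $\tau(w)=\tilde\tau(w^\beta)$, where $\tilde\tau$ is formed from $\tilde\Pi$ in the same way. Both $\tau$ and $\tilde\tau$ are holomorphic at $0$. Since $1/\beta$ is not an integer, $\tau'(0)=0$. \fin

\begin{lemma}
If there are at most two resonant lines, then {\rm(A)} holds for each of them.
\end{lemma}

\pf Suppose that (B) holds for $e$. Then $Z$ lies on a second resonant line $\ell_k$. Since $f$ is even and $m\ne m'$, we have $Z'\ne-Z$. But $-Z$ is the only point of $\Sigma$ with $Y_e=-Y_e(Z)$. So $Z'\notin\Sigma$, and $Z$ is a tip.

If $e\perp k$, the germ $-\sigma$ preserves $Y_e$, the set where $f$ is real, and the tangent to $\ell_k$ at $\infty$. So it fixes $\ell_k$ pointwise. Continuing along $\ell_k$ to the tip gives $Z'=-Z$, a contradiction. Hence $e$ is not orthogonal to $k$.

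Use the coordinates $y_1=Y_e$, $y_2=Y_k$ on $V$, so that $\Sigma$ lies on the axes. Define $\varphi$ by
$$d\varphi=\re\Pi_k\,dy_1-\re\Pi_e\,dy_2 .$$
On $\Omega$ we have $d\Pi_k\wedge d\Pi_e=0$. The imaginary part of this equation says that the form is closed, and the real part says that $\det D^2\varphi=1$. The form is bounded near $0$, and its tangential components are continuous across the axes. So $\varphi$ is a continuous even function on $V$. By (\ref{inf}),
$$\nabla\varphi=(ay_1+by_2,\ by_1+cy_2)+O(|y|^{-1}),$$
and $b\ne0$ because $e$ is not orthogonal to $k$. Changing the signs of $e$ and $\varphi$, we may assume that $D^2\varphi>0$ and $b>0$.

On the first quadrant put $\chi=\varphi(y_1,y_2)-\varphi(y_1,-y_2)$. It vanishes on both axes. Inside the quadrant it satisfies a linear elliptic equation without lower order terms, obtained by subtracting the two Monge--Amp\`ere equations. Also $\nabla\chi=2b(y_2,y_1)+O(|y|^{-1})$. Integrating from the nearer axis shows that $\chi\ge0$ for large $|y|$. By the maximum principle $\chi\ge0$ everywhere. Therefore
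$$\partial_1\varphi(0+,y_2)\ge\partial_1\varphi(0+,-y_2)\qquad\text{for }y_2>0 .$$

Let $A_+$ and $A_-$ be the images of the open first and fourth quadrants under the map $(\partial_1\varphi,|y_2|)$. The last inequality says that $A_+\subset A_-$. Up to reflections this map is $\Pi_k$. So $y_1$ defines positive harmonic functions $h_\pm$ on $A_\pm$.

Consider $h_--h_+$ on $A_+$. At boundary points coming from $y_1=0$, its lower limit is non-negative. At those coming from the positive $y_1$-axis it vanishes. At infinity it equals $2by_2/a+o(1)$. Hence it is positive. By Hopf's lemma its normal derivative is non-zero along the positive $y_1$-axis. But $h_--h_+=\pm\im\tau$ there. So $\tau'\ne0$ at both tips on $\ell_k$, using evenness. This contradicts (B). \fin

\noindent{\bf Proof of Theorem 1.} As $g$ is not flat, there is a resonant line. We first exclude (B), in which $m\ge2$ and $m'\ge3$.

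In case (a) it is excluded by Lemma 7(3). In case (c) there are at most two resonant lines by Lemma 6(3), and Lemma 9 applies.

For (b), let $c$ be non-real and close to $f(Z)$. The equation $f=c$ has $2(m+m')$ solutions near the four distinct points $\pm Z,\pm Z'$. They give distinct roots of $F_x=c$ in $D$. The solutions of $f=\bar c$ give as many roots outside $D$. So (B) implies $2d\ge4(m+m')\ge20$, contrary to $d\le9$.

Thus (A) holds for every resonant $e$. The surface $\Omega$ is simply connected and embeds in $D$. Let $\nu:\Omega\to D$ be the Riemann map with $\nu(\infty)=0$ and $d\nu/d\xi>0$ there. In this coordinate $\sigma_e$ is the reflection in the line $\R e$. Let $n$ be the least positive integer such that all angles between resonant vectors are multiples of $\pi/n$. Rotate $\nu$ so that one resonant direction is real. The maps $\sigma_e$ then generate the dihedral group of order $2n$. Put
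$$I=\nu^n+\nu^{-n}.$$

We have $I\circ\sigma_e=\bar I$, and $\im I\to0$ as we approach $\Sigma$. At a point of $\Sigma\cap\ell_e\setminus\{0\}$, the function $I$ extends from one side by Schwarz reflection. By its symmetry the extension agrees with $I$ on the other side. So $I$ is meromorphic on $B$, with a single pole, of order $n$, at $\infty$.

Therefore $I_x=I\circ\ev_x^{-1}$ is holomorphic on $D\setminus\{0\}$, has a pole of order $n$ at $0$, and has imaginary part tending to zero at the unit circle. It is thus a Laurent polynomial of degree $n$, real on the circle. Since $\nu$ is odd, $I_x(-\zeta)=(-1)^nI_x(\zeta)$. Near a small circle $|\zeta|=\varepsilon$, the function $I$ is locally a holomorphic function of $F$. So its coefficients are smooth in $x$, and $\Xi I=0$. Hence $I$ is the restriction to $SM$ of a homogeneous polynomial integral of degree $n$.

The function $f$ on $\Omega$ has finite valence and real limit values at the boundary. By reflection it is a rational function of $\nu$. The relations $f\circ\sigma_e=\bar f$ and $f(1/\bar\nu)=\overline{f(\nu)}$ make it invariant under $\nu\mapsto1/\nu$ and under rotation by $2\pi/n$. So $F=R(I)$ with $R$ rational, and $d=n\deg R$. The objects $\Omega$, $\Sigma$, $\sigma_e$ depend only on $g$. By Lemma 6(3) the same argument therefore applies to every other rational integral.

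Each $\sigma_e$ preserves $\Sigma$, so it permutes the resonant lines. Hence all $n$ directions $\pi j/n$ are resonant, and so are lattice directions. In case (c) this gives $n\le2$. If $n\ge3$, rotation by $\pi/n$ permutes at least three rational lines, so it is proportional to a rational matrix in a basis of $\Lambda$. Then $\operatorname{tr}^2/\det=4\cos^2(\pi/n)$ is rational, and $n\in\{3,4,6\}$. \fin

\noindent{\bf Proof of Theorem 2.} Under either hypothesis Theorem 1 gives $n\le2$. Choose conformal coordinates $x,y$ with the $x$-axis along a resonant vector. By (\ref{inf}), the integral $I$ (if $n=2$) or $I^2$ (if $n=1$) has on $SM$ the form $A(p_x^2-p_y^2)+h(x,y)$, with a constant $A\ne0$. Its invariance means that $h_x=-A(\lambda^2)_x$ and $h_y=A(\lambda^2)_y$. So $(\lambda^2)_{xy}=0$, as in the classical argument \cite{Kol}.

Conversely, suppose that the lift is $(a(x)+b(y))(dx^2+dy^2)$. In these conformal coordinates the deck group acts by translations, so $a,b$ are bounded. They are invariant under the deck group by \cite[Lemma 1]{M1}, which states that a translation preserving $a(x)+b(y)$, with $a,b$ bounded, preserves both summands. Then
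\begin{equation}\label{liou}
F=\frac{b\,p_x^2-a\,p_y^2}{p_x^2+p_y^2}
\end{equation}
is a rational integral of degree $2$. \fin

\sect{\S6. Rationally integrable geodesic flows on the Klein bottle}

Let $L>0$, and let $a,b$ be smooth functions with $a+b>0$, $a(x+\frac12)=a(x)$ and $b(-y)=b(y)=b(y+L)$. The metric $(a(x)+b(y))(dx^2+dy^2)$ descends to the quotient of the plane by the group generated by
$$\gamma:(x,y)\mapsto(x+\tfrac12,-y)\qquad\text{and}\qquad(x,y)\mapsto(x,y+L).$$
Denote the resulting metric by $G_{(L,a,b)}$. For non-constant $a$ these are the quadratically integrable metrics of \cite{M1}. We also allow constant $a$.

Call a conformal class on the Klein bottle exceptional if its orientable double cover is exceptional. This happens for countably many $L$.

\begin{theorem}
Let $g$ be a non-flat metric on the Klein bottle with a rational integral $F$ of degree $d$.
\begin{enumerate}
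\item Under any of the assumptions (a), (b), (c) of Theorem 1, the metric $g$ has a polynomial integral of which every rational integral is, on $SM$, a rational function.
\item If $d\le2$, or if the conformal class is not exceptional, then $g$ is isometric to some $G_{(L,a,b)}$.
\end{enumerate}
Conversely, every $G_{(L,a,b)}$ has a rational integral of degree $2$.
\end{theorem}

\pf Write $g$ in conformal coordinates in which the deck group is the one above, and apply Theorem 1 to the double cover. The integral $I$ constructed there is determined by the metric up to sign. The sign is the only thing that changes with the choice of a resonant direction or of the orientation. So $\gamma^*I=\pm I$. If the sign is $+$, then $I$ descends to the Klein bottle. If it is $-$, then $I^2$ descends, and every $\gamma$-invariant rational function of $I$ is even. This proves (1).

In (2) we have $n\le2$, and the set of resonant directions is invariant under $y\mapsto-y$. So it consists of coordinate axes, or else of the two diagonals.

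Suppose it consists of the diagonals. Together with an axis they show that the conformal class is exceptional, so we must have $d\le2$. Then $F$ is a M\"obius function of $I$. But the leading term of $I$ is a multiple of $p_xp_y$, so $\gamma^*I=-I$. This contradicts $\gamma^*F=F$.

Hence an axis is resonant, and the proof of Theorem 2 gives $\lambda^2=a(x)+b(y)$. Invariance under the deck group and boundedness give the stated symmetries of $a$ and $b$. For the converse use (\ref{liou}). \fin

\sect{\S7. Integrals with analytic coefficients}

It remains to justify the remark after Definition 1.

\begin{lemma}
Let $g$ be a real-analytic metric on the torus or the Klein bottle. Let $F=P/Q$ be a non-constant integral, where $P,Q$ are homogeneous polynomials of the same degree in momenta with analytic coefficients. Then, after cancellation of common factors, $F$ satisfies Definition 1.
\end{lemma}

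\pf The ring of polynomials in momenta over the analytic germs at a point is factorial. Cancel the common factors locally. The resultant of the reduced pair is a non-zero germ, and $XP=KP$, $XQ=KQ$ with analytic $K$. So the set of common zeros is invariant under the flow. It contains no whole fibre, since otherwise the resultant would vanish on an open set. We may therefore normalize by $\int(P^2+Q^2)\,d\theta=1$. The local pairs then agree up to sign.

Suppose that $P,Q$ have a common zero on $SM$. On a complexified transversal through it they have no common branch. Indeed, such a branch would sweep out a hypersurface, finite over the base, and the resultant would vanish identically. So common zeros are isolated on transversals, and by compactness our zero lies on a closed trajectory.

The return map $T$ of this trajectory preserves an area form and the meromorphic germ $F$. It lifts to the minimal resolution of the indeterminacy of $F$ by blow-ups. On some exceptional curve $F$ is non-constant, so a power of $T$ fixes this curve pointwise. Near a generic point of the curve take coordinates $(F,y)$ in which the curve is $y=0$. The area form is $y^jh\,dy\wedge dF$ with $h\ne0$. This power of $T$ preserves both $F$ and $\int_0^yy^jh\,dy$, so it has finite order.

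Thus all nearby geodesics are closed. They have a common period $t$, because the flow preserves a contact form. By analyticity the time-$t$ map is the identity on $SM$. On the torus, the lattice displacement of a lifted geodesic over time $t$ is then independent of the geodesic. It changes sign under reversal, so it is zero. Then the universal cover has finite diameter, which is absurd. For the Klein bottle, pass to the double cover. \fin

\end{document}
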